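\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)}, ref={\rm\arabic*}}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\vol}{vol}

\title[Tori on real algebraic surfaces]{Tori on real algebraic surfaces and the asymptotic sharpness of Arnold's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold's inequality bounds the number of non-spherical components of a real algebraic surface in terms of its geometric genus. For a surface of degree $d$ in $\PP^3$ the bound is $d^3/6+O(d^2)$. We prove that it is asymptotically sharp, by constructing non-singular real surfaces of every degree $d$ with at least $d^3/6-4d^2$ components that are tori. These surfaces have equally many spherical components, so they attain the Smith--Thom bound asymptotically as well. As an application we determine the asymptotic maximal number of tori on real surfaces in any smooth projective toric threefold.
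\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Arnold's inequality}\label{S:motivation}

We determine, up to an error of order $d^2$, how many components of a real surface of degree $d$ can fail to be spheres. This question belongs to the first part of Hilbert's sixteenth problem, which asks for the possible topology of real algebraic curves and surfaces of a given degree.

For curves, Harnack \cite{Harnack} proved that the number of real components is at most the genus plus one, and that plane curves of every degree attain this bound. For a non-singular real surface $X$, the geometric genus $p_g(X)$ does not bound the number of components of $X(\RR)$. However, an argument of Arnold \cite{Arnold} shows that it does bound the number of orientable components other than spheres. If $X(\CC)$ is simply connected, then
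\begin{equation}\label{E:arnold}
\#\{\text{orientable components of $X(\RR)$ of genus at least $1$}\}\leq p_g(X)+1.
\end{equation}
We recall the proof in Section~\ref{S:upper}. For a surface of degree $d$ in $\PP^3$ we have $p_g(X)=\binom{d-1}{3}$, and at most one component is non-orientable. It is natural to ask whether this analogue of Harnack's bound has the correct leading term.

The obvious source of tori falls short. If the equations $p=q=0$ define a non-singular curve, then for small $\varepsilon>0$ the surface
\begin{equation}\label{E:tubes}
p^2+q^2=\varepsilon
\end{equation}
has a toroidal component around each compact component of the real curve. When $p$ and $q$ have degree $n$, the curve has genus $n^3-2n^2+1$. With $d=2n$, this yields at most $d^3/8+O(d^2)$ tori, whereas \eqref{E:arnold} leaves room for $d^3/6+O(d^2)$.

\subsection{Surfaces with many tori}

Consider all non-singular real surfaces $X\subset\PP^3$ of degree $d$. We write $\tau(d)$ for the maximal number of components of $X(\RR)$ that are tori, and $\nu(d)$ for the maximal number of components that are not spheres. We prove the following in Section~\ref{S:proof_tori}.

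\begin{theorem}\label{T:tori}
For every $d\geq 1$ we have
\[
\frac{d^3}{6}-4d^2\;\leq\;\tau(d)\;\leq\;\nu(d)\;\leq\;\binom{d-1}{3}+2.
\]
In particular, both $\tau(d)$ and $\nu(d)$ are equal to $d^3/6+O(d^2)$.
\end{theorem}

The lower bound is the new part. The construction leaves enough freedom to describe nearly all of the real locus. We write $b_*$ for the total Betti number with coefficients in $\ZZ/2$, and recall the Smith--Thom inequality \cite[Sections~2.1 and~2.4]{Kharlamov}
\begin{equation}\label{E:smith}
b_*(X(\RR))\leq b_*(X(\CC))=d^3-4d^2+6d.
\end{equation}
The next result shows that \eqref{E:arnold} and \eqref{E:smith} can be asymptotically attained at the same time; see Section~\ref{S:proof_maximal} for the proof.

\begin{theorem}\label{T:maximal}
Let $d\geq 25$ and $N=\lceil d^3/6-4d^2\rceil$. There is a non-singular real surface $X\subset\PP^3$ of degree $d$ such that $X(\RR)$ is the disjoint union of $N$ tori, $N$ spheres, and a closed surface $R$ with $b_*(R)\leq 20d^2+6d$.
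\end{theorem}

By \eqref{E:smith}, a surface with $d^3/6+o(d^3)$ tori has at most $d^3/6+o(d^3)$ spheres. Hence the number of spheres in Theorem~\ref{T:maximal} is asymptotically optimal too.

Both theorems come from a recursion. We replace \eqref{E:tubes} with an equation of the form
\begin{equation}\label{E:main}
p^2-\delta\,(z-1)\,q^2=\varepsilon\,G,\qquad 0<\varepsilon\ll\delta\ll 1,
\end{equation}
where $p$ and $q$ have degree $n$. In the half space $z<1$, the left-hand side is a sum of two squares, and we get tubes around the curve $p=q=0$ as before. In the half space $z>1$ it is a difference of two squares, and we get two parallel copies of each compact component of the surface $p=0$ that avoids $q=0$. We show that the surface $p=0$ can have any compact components available in degree $n-1$, all placed in $z>1$, while the curve $p=q=0$ has $n^3-O(n^2)$ ovals in $z<1$. The two contributions add up, and iterating gives the constant
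\[
\frac18\left(1+\frac14+\frac1{16}+\cdots\right)=\frac16.
\]
The spheres are produced by sign changes of $G$ along the curve. Table~\ref{table:values} lists some values obtained from the recursion.

\begin{table}[ht]
\[
\begin{array}{r|rrr}
d&\text{upper limit for \eqref{E:tubes}}&\text{tori from \eqref{E:recursion}}&p_g+1\\
\hline
17&386&348&561\\
37&5186&5592&7141\\
77&51986&61800&70301\\
157&462386&580056&620621\\
317&3894386&5029848&5209261
\end{array}
\]
\caption{Numbers of tori. The second column is $n^3-2n^2+2$ for $n=\lfloor d/2\rfloor$.}
\label{table:values}
\end{table}

We do not determine the exact value of $\tau(d)$. We also do not know whether the bound $d^3/6$ remains asymptotically sharp when only components of genus at least $2$ are counted.

\subsection{Applications to toric threefolds}

Our tori lie in an affine chart, which allows us to move them to other ambient spaces. Let $V$ be a smooth projective toric threefold with its standard real structure. Let $L$ be an ample line bundle on $V$, with lattice polytope $\Delta\subset\RR^3$ of Euclidean volume $\vol\Delta$. We write $\tau_L(d)$ for the maximal number of toroidal components of a non-singular real surface in $|dL|$. In Section~\ref{S:proof_toric} we prove that \eqref{E:arnold} is asymptotically sharp in each of these linear systems.

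\begin{theorem}\label{T:toric}
We have $\tau_L(d)=\vol(\Delta)\,d^3+O(d^{5/2})$, where the implied constant depends only on $\Delta$.
\end{theorem}

For example, the maximal number of tori on a real surface of multidegree $(d,d,d)$ in $\PP^1\times\PP^1\times\PP^1$ is asymptotic to $d^3$.

\subsection{Literature}

Arnold \cite{Arnold} introduced his inequalities for plane curves of even degree, working on the associated double planes. For the versions for surfaces, see Degtyarev--Kharlamov \cite{DK} and Kharlamov \cite[Section~2.3]{Kharlamov}. Finashin \cite{Finashin} discusses extensions to the singular case. The topology of real surfaces in $\PP^3$ is classified up to degree $4$; see \cite[Section~2.4]{Kharlamov}. In particular, there is a quartic consisting of two tori, so the term $+1$ in \eqref{E:arnold} is needed. To our knowledge, the leading term of $\tau(d)$ or $\nu(d)$ has not been determined before.

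The closest earlier work is that of Bihan \cite{Bihan,BihanArxiv}. He perturbs a double surface to $p^2=\varepsilon H$ and obtains recursive lower bounds for the Betti numbers, in which the components of $p=0$ are counted twice. Our recursion follows this doubling scheme, and the two families of ovals in Proposition~\ref{P:curve} correspond to the two intermediate cells of the mixed subdivision in \cite{BihanArxiv}. What we add is the choice of $H$ in \eqref{E:main}, which makes almost every one of the $p_g$ available homology classes appear as a separate torus.

Combining Bihan's method with his own plane curves, Brugall\'e \cite{Brugalle} shows that the maximal total number of components in degree $d$ is asymptotic to $\zeta d^3$ with $3/8\leq\zeta\leq 5/12$. Our results do not narrow that interval. Surfaces attaining \eqref{E:smith} have long been known in every degree; see for instance Itenberg \cite{Itenberg}. Arnal \cite{Arnal} gives further asymptotic constructions in higher dimension. The gluing argument in Section~\ref{S:toric} is a simple case of Viro's patchworking \cite{ViroPatchworking}.

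\section{Preliminaries}

\subsection{Regular components}

All polynomials have real coefficients. A real variety is called non-singular if it has no singular points over $\CC$.

\begin{definition}
Let $\Phi\colon U\to\RR^r$ be a smooth map on a manifold $U$. A \emph{regular component} of $\Phi$ is a compact connected component of $\Phi^{-1}(0)$ at every point of which $\Phi$ is a submersion.
\end{definition}

A regular component is a closed submanifold of $U$, and it is both open and closed in $\Phi^{-1}(0)$. When it has dimension $1$ we call it an \emph{oval}. We will repeatedly use that regular components survive small perturbations.

\begin{lemma}\label{L:stability}
Let $K$ be a regular component of $\Phi$, and let $W$ be a neighbourhood of $K$. There is a compact neighbourhood $W'\subset W$ of $K$ such that every smooth map $\Phi'$ that is sufficiently $C^1$-close to $\Phi$ on $W'$ has a regular component in the interior of $W'$ that is diffeomorphic to $K$.
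\end{lemma}

\begin{proof}
Let $\pi$ be a smooth retraction of a tubular neighbourhood onto $K$. The map $(\pi,\Phi)$ is injective on $K$ and a local diffeomorphism along $K$. It therefore identifies a compact neighbourhood $W'\subset W$ with $K\times B$, where $B\subset\RR^r$ is a small closed ball about the origin.

On each fibre $\{a\}\times B$, the map $\Phi'$ is $C^1$-close to the identity of $B$. It thus has exactly one zero there, and this zero is non-degenerate and lies in $\frac12B$. By the implicit function theorem, the zero set of $\Phi'$ in $W'$ is the graph of a smooth map $K\to\frac12B$.
\end{proof}

When we apply Lemma~\ref{L:stability} to several regular components at once, we take pairwise disjoint neighbourhoods, so that the resulting components are distinct.

\subsection{Harnack curves}

Put $a_n=(n-1)(n-2)/2$. Harnack's construction \cite{Harnack} (see also \cite{ViroCurves}) provides, for each $n\geq 1$, a non-singular real plane projective curve of degree $n$ with $a_n+1$ real components, together with a line $\ell$ that meets one of these components transversally in $n$ points. By B\'ezout's theorem, the other $a_n$ components are disjoint from $\ell$. We need this curve in two different affine charts.

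\begin{lemma}\label{L:harnack}
For each $n\geq 3$ there are polynomials $g(x,y)$ and $h(u,v)$ of degree $n$ with the following properties.
\begin{enumerate}
\item The polynomial $g$ has $a_n$ ovals that are disjoint from the line $y=0$, and $g(x,0)$ has $n$ distinct real roots $x_1,\ldots,x_n$.
\item The polynomial $h$ has $a_n$ ovals, and its homogeneous part of degree $n$ is $\prod_{i=1}^n(v-t_iu)$ with distinct real numbers $t_1,\ldots,t_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h$, take $\ell$ as the line at infinity, choose coordinates such that the $v$-axis is not an asymptotic direction, and scale the equation. For $g$, rotate $\ell$ slightly about a real point of $\ell$ that is not on the curve. The resulting line is still disjoint from the $a_n$ components that miss $\ell$. Take it as the line at infinity, and choose coordinates in which $\ell$ is given by $y=0$.
\end{proof}

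\subsection{Arnold's inequality}\label{S:upper}

The following is classical; compare \cite{Arnold,DK}. We include the argument to have the precise form that we use.

\begin{proposition}\label{P:arnold}
Let $X$ be a non-singular real projective surface with $X(\CC)$ connected and simply connected. Then \eqref{E:arnold} holds.
\end{proposition}

\begin{proof}
Let $c$ denote complex conjugation, and let $H_+\subset\H^2(X(\CC),\RR)$ be the subspace fixed by $c^*$. The map $c$ preserves the orientation of $X(\CC)$, so the intersection form is non-degenerate on $H_+$.

The real part of $\H^{2,0}\oplus\H^{0,2}$ is positive definite of dimension $2p_g$. Since $c^*$ exchanges the two summands, its fixed part has dimension $p_g$. On the real part of $\H^{1,1}$ the form has positive index $1$, and $c^*$ sends a hyperplane class to its negative. The fixed part of $\H^{1,1}$ is therefore negative definite. We conclude that $H_+$ has positive index $p_g$.

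Let $\Sigma_1,\ldots,\Sigma_N$ be the orientable components of $X(\RR)$ of genus at least $1$, and orient them. The Poincar\'e duals of their classes lie in $H_+$ and are pairwise orthogonal. Multiplication by $\sqrt{-1}$ identifies the tangent bundle of $\Sigma_i$ with its normal bundle, reversing orientation, so $\Sigma_i^2=-\chi(\Sigma_i)\geq 0$. The form is thus positive semi-definite on the span of these classes, and the span has dimension at most $p_g$.

It remains to show that the span has dimension at least $N-1$. Put $F=X(\RR)$ and $X'=X(\CC)/c$, and take homology with coefficients in $\ZZ/2$. The Smith exact sequence (see \cite{DK}) reads
\[
\cdots\longrightarrow\H_{i+1}(X',F)\longrightarrow\H_i(X',F)\oplus\H_i(F)\longrightarrow\H_i(X(\CC))\longrightarrow\H_i(X',F)\longrightarrow\cdots,
\]
where the map on the summand $\H_i(F)$ is induced by inclusion. The group $\H_4(X',F)$ injects into $\H_4(X(\CC))=\ZZ/2$. It surjects onto $\H_3(X',F)$, because $\H_3(X(\CC))=0$. Hence $\H_3(X',F)$ has dimension at most $1$, and so does the kernel of $\H_2(F)\to\H_2(X(\CC))$. Some $N-1$ of the classes $[\Sigma_i]$ are therefore independent modulo $2$. As $\H_2(X(\CC),\ZZ)$ is torsion-free, they are independent over $\RR$.
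\end{proof}

\section{Construction of tori and spheres}

\subsection{Two local models}

Throughout this subsection, $p,q,s,G$ are polynomials on $\RR^3$. We study the polynomial $p^2-sq^2-\varepsilon G$, first where $s$ is negative and then where $s$ is positive.

\begin{definition}
A \emph{$G$-arc} of $(p,q)$ is a compact arc $\Gamma\subset\{p=q=0\}$ along which $(p,q)$ is a submersion, such that $G$ is positive on the interior of $\Gamma$ and the restriction of $G$ to the curve $p=q=0$ has a simple zero at each end point of $\Gamma$.
\end{definition}

\begin{lemma}\label{L:tube}
Let $\Gamma$ be either an oval of $(p,q)$ on which $G>0$, or a $G$-arc of $(p,q)$. Suppose that $s<0$ on $\Gamma$, and let $W$ be a neighbourhood of $\Gamma$. For all sufficiently small $\varepsilon>0$, the polynomial $p^2-sq^2-\varepsilon G$ has a regular component in $W$. It is a torus if $\Gamma$ is an oval, and a sphere if $\Gamma$ is an arc.
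\end{lemma}

\begin{proof}
If $\Gamma$ is an oval, put $\Gamma'=\Gamma$. Otherwise let $\Gamma'$ be a slightly larger open arc of the curve, chosen such that $s<0$ on $\Gamma'$ and $G<0$ on $\Gamma'\setminus\Gamma$. Let $\theta$ be a smooth retraction of a tubular neighbourhood onto $\Gamma'$. After shrinking, $(\theta,p,q)$ identifies an open neighbourhood of $\Gamma$ in $W$ with $\Gamma'\times D$, where $D\subset\RR^2$ is a disc about the origin. We regard $s$ and $G$ as functions of these coordinates.

Substituting $p=\sqrt\varepsilon\,u$ and $q=\sqrt\varepsilon\,v$ and dividing by $\varepsilon$, we obtain
\[
\Phi_\varepsilon(\theta,u,v)=u^2-s\left(\theta,\sqrt\varepsilon\,u,\sqrt\varepsilon\,v\right)v^2-G\left(\theta,\sqrt\varepsilon\,u,\sqrt\varepsilon\,v\right).
\]
As $\varepsilon\to0$, these functions converge in the $C^1$-topology on compact subsets of $\Gamma'\times\RR^2$ to
\[
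\Phi_0(\theta,u,v)=u^2+|s(\theta,0,0)|\,v^2-G(\theta,0,0).
\]
After rescaling $v$ by $|s(\theta,0,0)|^{1/2}$, the zero set of $\Phi_0$ becomes the surface of revolution $u^2+v^2=G(\theta,0,0)$. This is a torus if $\Gamma$ is an oval and a sphere if $\Gamma$ is an arc.

At a zero with $(u,v)\neq(0,0)$, one of the derivatives of $\Phi_0$ with respect to $u$ and $v$ is non-zero. The remaining zeros are the end points of $\Gamma$, where the derivative with respect to $\theta$ is non-zero. The zero set is therefore a regular component of $\Phi_0$, and Lemma~\ref{L:stability} gives the claim.
\end{proof}

\begin{lemma}\label{L:double}
Let $\Sigma$ be a regular component of $p$ on which $s>0$ and $q$ has no zeros, and let $W$ be a neighbourhood of $\Sigma$. For all sufficiently small $\delta>0$, the polynomial $p^2-\delta sq^2$ has two distinct regular components in $W$, both diffeomorphic to $\Sigma$.
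\end{lemma}

\begin{proof}
Shrink $W$ so that $w=\sqrt{sq^2}$ is smooth and positive on it. On $W$ we have
\[
p^2-\delta sq^2=\left(p-\sqrt\delta\,w\right)\left(p+\sqrt\delta\,w\right).
\]
By Lemma~\ref{L:stability}, for small $\delta$ each factor has a regular component in $W$ that is diffeomorphic to $\Sigma$. The factors have no common zero in $W$, so these two components are disjoint and are regular components of the product.
\end{proof}

\subsection{A curve with many ovals}

We now construct polynomials to which both lemmas apply, with $s$ a positive multiple of $z-1$.

\begin{proposition}\label{P:curve}
Let $n\geq 3$. Let $f(x,y,z)$ be a polynomial of degree at most $n-1$, and let $\Sigma_1,\ldots,\Sigma_N$ be distinct regular components of $f$. There are polynomials $p,q$ of degree at most $n$ and a polynomial $G$ of degree $2n$ with the following properties.
\begin{enumerate}
\item\label{I:surfaces} The polynomial $p$ has distinct regular components $\Sigma_1',\ldots,\Sigma_N'$ in $\{z>1\}$, with $\Sigma_i'$ diffeomorphic to $\Sigma_i$, and $q$ has no zeros on them.
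\item\label{I:ovals} The map $(p,q)$ has $n(n-1)(n-2)$ ovals in $\{z<1\}$ on which $G>0$.
\item\label{I:arcs} The map $(p,q)$ has $n^2(n-1)$ pairwise disjoint $G$-arcs in $\{z<1\}$, and they are disjoint from the ovals in \eqref{I:ovals}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$, $h$, $x_j$, and $t_i$ be as in Lemma~\ref{L:harnack}. We choose parameters $\eta,r,c,\rho,\lambda$, in this order.

\smallskip
\emph{Step 1: The polynomial $p$.} After a translation, we may assume that the compact surfaces $\Sigma_i$ lie in $\{z>1\}$. They are then regular components of $zf$. Put
\[
p=zf(x,y,z)+\eta\,g(x,y).
\]
By Lemma~\ref{L:stability}, we can fix $\eta>0$ so small that $p$ has distinct regular components $\Sigma_i'\subset\{z>1\}$ diffeomorphic to the $\Sigma_i$. Note that $p(x,y,0)=\eta g(x,y)$.

At the point $P_j=(x_j,0,0)$ we have $p=0$ and $\partial p/\partial x\neq 0$, because $x_j$ is a simple root of $g(x,0)$. Hence we can fix $0<r<1$ and pairwise disjoint open neighbourhoods $U_j$ of the points $P_j$ such that
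\begin{equation}\label{E:chart}
(p,y,z)\colon U_j\longrightarrow(-r,r)^3
\end{equation}
is a diffeomorphism for $j=1,\ldots,n$.

\smallskip
\emph{Step 2: The polynomial $G$.} Fix $c>0$ such that $2c<r$ and such that the $a_n$ ovals of $g$ from Lemma~\ref{L:harnack} lie in $\{|y|>2c\}$. Choose $c<c_1<\cdots<c_{2n}<2c$, and put
\[
G=\prod_{l=1}^{2n}(y-c_l).
\]
Then $G>0$ for $y<c$ and for $y>2c$. It is also positive on each of the $n-1$ intervals $(c_{2l},c_{2l+1})$ with $1\leq l\leq n-1$.

\smallskip
\emph{Step 3: The large ovals.} For $\rho>0$ put
\[
q_0=\prod_{i=1}^n(z-\rho t_iy).
\]
Each of the $a_n$ ovals of $g$, viewed in the plane $z=0$, is an oval of the map $(p,z)$. By Lemma~\ref{L:stability}, for small $\rho$ each of the maps $(p,z-\rho t_iy)$ has $a_n$ ovals in
\[
\Omega=\{|y|>2c,\ z<1\}.
\]
The $n$ planes $z=\rho t_iy$ are pairwise disjoint in $\Omega$. We therefore obtain $na_n$ distinct ovals of $(p,q_0)$ in $\Omega$.

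As $\rho\to0$, the polynomial $q_0$ tends to $z^n$, which has no zeros on the compact surfaces $\Sigma'_i$. We fix $\rho$ so small that the $na_n$ ovals exist, that $q_0$ has no zeros on the $\Sigma_i'$, and that $|\rho t_i|<1$ for all $i$.

For $\lambda>0$ we define
\[
q(y,z)=(\lambda\rho)^n\,h\left(\frac{y}{\lambda},\frac{z}{\lambda\rho}\right).
\]
This polynomial has degree $n$, and its coefficients tend to those of $q_0$ as $\lambda\to0$. So for small $\lambda$ the polynomial $q$ has no zeros on the $\Sigma_i'$, which proves \eqref{I:surfaces}. By Lemma~\ref{L:stability}, for small $\lambda$ the map $(p,q)$ also has $na_n$ ovals in $\Omega$.

\smallskip
\emph{Step 4: The small ovals.} As a polynomial on the $(y,z)$-plane, $q$ has $a_n$ ovals, obtained by rescaling those of $h$. For small $\lambda$ they lie in $\{|y|<c,\ |z|<r\}$. Since $q$ does not involve $x$, the chart \eqref{E:chart} identifies $\{p=q=0\}\cap U_j$ with the plane curve $q=0$ in $(-r,r)^2$. Each $U_j$ thus contains $a_n$ ovals of $(p,q)$, all lying in $\{|y|<c,\ z<1\}$.

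Together with the ovals from Step~3, this gives $2na_n=n(n-1)(n-2)$ distinct ovals. On each of them $|y|>2c$ or $|y|<c$, so $G>0$. This proves \eqref{I:ovals}.

\smallskip
\emph{Step 5: The arcs.} For $y\in[c,2c]$, the polynomial $q_0(y,\cdot)$ has the $n$ simple real roots $\rho t_iy$, which lie in $(-r,r)$. Hence, for small $\lambda$, the part of the plane curve $q=0$ over $[c,2c]$ consists of $n$ disjoint graphs $z=\zeta_i(y)$, with $|\zeta_i|<r$ and with $\partial q/\partial z\neq0$ along them. We fix $\lambda$ small enough for this step and the previous two.

Through \eqref{E:chart}, these graphs give $n$ disjoint arcs of the curve $p=q=0$ in each $U_j$. Along each of these $n^2$ arcs, $(p,q)$ is a submersion and $y$ is a coordinate. The parts lying over the intervals $[c_{2l},c_{2l+1}]$ are therefore $G$-arcs, and there are $n^2(n-1)$ of them. They lie in $\{c<y<2c,\ z<1\}$, so they miss the ovals above. This proves \eqref{I:arcs}.
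\end{proof}

\subsection{A recursive formula}

Let $t(d)$ be the largest integer $t$ such that some polynomial on $\RR^3$ of degree at most $d$ has $t$ regular components that are tori and $t$ regular components that are spheres. The function $t(d)$ is non-negative and non-decreasing.

\begin{proposition}\label{P:recursion}
For $n\geq3$ we have
\begin{equation}\label{E:recursion}
t(2n+1)\geq 2\,t(n-1)+n(n-1)(n-2).
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ have degree at most $n-1$, with $t(n-1)$ tori and $t(n-1)$ spheres among its regular components. Apply Proposition~\ref{P:curve} to these components to obtain $p$, $q$, and $G$. By Lemma~\ref{L:double}, we can fix $\delta>0$ such that $p^2-\delta(z-1)q^2$ has $2t(n-1)$ tori and $2t(n-1)$ spheres among its regular components in $\{z>1\}$. Now consider
\[
F=p^2-\delta(z-1)q^2-\varepsilon G,
\]
which has degree at most $2n+1$. For small $\varepsilon>0$, the components in $\{z>1\}$ persist by Lemma~\ref{L:stability}.

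The ovals and arcs of Proposition~\ref{P:curve} are pairwise disjoint compact subsets of $\{z<1\}$. We choose pairwise disjoint neighbourhoods of them in this half space and apply Lemma~\ref{L:tube} with $s=\delta(z-1)$. For small $\varepsilon$, this shows that $F$ has a further $n(n-1)(n-2)$ tori and $n^2(n-1)$ spheres among its regular components. Since $n^2(n-1)\geq n(n-1)(n-2)$, the inequality follows.
\end{proof}

\begin{lemma}\label{L:count}
For all $d\geq 0$ we have $t(d)\geq d^3/6-4d^2$.
\end{lemma}

\begin{proof}
For $d\leq24$ the right-hand side is not positive. Let $d\geq25$, and assume the claim in all smaller degrees. Put $n=\lfloor(d-1)/2\rfloor$, so that $2n+1\leq d$ and $(d-4)/2\leq n-1\leq d/2$. By \eqref{E:recursion} we have
\begin{align*}
t(d)&\geq\frac{(n-1)^3}{3}-8(n-1)^2+n(n-1)(n-2)\\
&\geq\frac{(d-4)^3}{24}-2d^2+\frac{(d-2)(d-4)(d-6)}{8}.
\end{align*}
Both $(d-4)^3$ and $(d-2)(d-4)(d-6)$ are at least $d^3-12d^2$. Hence
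\[
t(d)\geq\left(\frac1{24}+\frac18\right)\left(d^3-12d^2\right)-2d^2=\frac{d^3}{6}-4d^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:tori}}\label{S:proof_tori}

Take a polynomial of degree at most $d$ with $t(d)$ tori and $t(d)$ spheres among its regular components, and homogenize it to a form of degree $d$. The discriminant is a non-zero polynomial on the space of such forms, so real forms defining non-singular surfaces are dense. By Lemma~\ref{L:stability}, there is a non-singular real surface $X\subset\PP^3$ of degree $d$ whose equation has $t(d)$ tori and $t(d)$ spheres among its regular components in $\RR^3$. These are compact and open in $X(\RR)$, so they are connected components of $X(\RR)$. Lemma~\ref{L:count} now gives $\tau(d)\geq d^3/6-4d^2$.

For the upper bound, let $X\subset\PP^3$ be any non-singular real surface of degree $d$. Then $X(\CC)$ is simply connected and $p_g(X)=\binom{d-1}{3}$. By Proposition~\ref{P:arnold}, at most $\binom{d-1}{3}+1$ components of $X(\RR)$ are orientable and not spheres.

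A non-orientable component is one-sided in the orientable manifold $\PP^3(\RR)$, so it represents the non-zero class in $\H_2(\PP^3(\RR),\ZZ/2)$. This class has non-zero self-intersection, so two such components cannot be disjoint. There is thus at most one non-orientable component, and $\nu(d)\leq\binom{d-1}{3}+2$.\qed

\subsection{Proof of Theorem~\ref{T:maximal}}\label{S:proof_maximal}

The surface $X$ constructed in Section~\ref{S:proof_tori} has at least $N$ tori and at least $N$ spheres among its real components. Select $N$ of each, and let $R$ be the union of the remaining components. A torus has total Betti number $4$ and a sphere has total Betti number $2$. By \eqref{E:smith},
\[
b_*(R)\leq d^3-4d^2+6d-6N\leq 20d^2+6d.
\]
This proves the theorem.\qed

\section{Surfaces in toric threefolds}\label{S:toric}

\subsection{Setup}

We keep the notation $V$, $L$, $\Delta$ from the introduction, and refer to \cite{CLS} for standard facts about toric varieties. The real sections of $dL$ are the real Laurent polynomials with exponents in $d\Delta$, and $V(\RR)$ contains the positive orthant $\RR_{>0}^3$ as an open subset.

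The planes $w_i\in\ZZ$ and $w_i-w_j\in\ZZ$ cut $\RR^3$ into unimodular lattice simplices. Let $\varphi\colon\RR\to\RR$ be the piecewise linear function that interpolates $k\mapsto k^2$ on $\ZZ$. The simplices are exactly the domains of linearity of the convex function
\[
\psi(w)=\sum_i\varphi(w_i)+\sum_{i<j}\varphi(w_i-w_j).
\]
For an integer $M$, an \emph{$M$-tile} is the dilation by $M$ of one of these simplices. It has volume $M^3/6$.

\begin{lemma}\label{L:patchwork}
Let $M\geq5$, and suppose that $d\Delta$ contains $k$ distinct $M$-tiles. Then there is a real Laurent polynomial with exponents in $d\Delta$ that has $k\cdot t(M-4)$ regular components in $\RR_{>0}^3$ that are tori.
\end{lemma}

\begin{proof}
Put $m=M-4$. Let $f=\sum_wa_w\mathbf{x}^w$ be a polynomial of degree at most $m$ with $t(m)$ tori among its regular components. After a translation, we may assume that these lie in $\RR_{>0}^3$.

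Let $T_1,\ldots,T_k$ be the tiles, and let $\Delta_0$ be the standard simplex. Write $T_\alpha=A_\alpha(M\Delta_0)$ for an affine automorphism $A_\alpha$ of $\ZZ^3$, and put
\[
f_\alpha=\sum_wa_w\,\mathbf{x}^{A_\alpha(w+(1,1,1))}.
\]
The exponents of $f_\alpha$ lie in the interior of $T_\alpha$. Up to a monomial factor, $f_\alpha$ is obtained from $f$ by an invertible monomial change of coordinates. It therefore has $t(m)$ tori among its regular components in $\RR_{>0}^3$.

Write $\sum_\alpha f_\alpha=\sum_wb_w\mathbf{x}^w$, and for $\sigma>0$ define
\[
P_\sigma=\sum_wb_w\,\sigma^{\psi(w/M)}\,\mathbf{x}^w.
\]
On $T_\alpha$, the function $\psi(w/M)$ agrees with an affine function $\langle v_\alpha,w\rangle+e_\alpha$, and outside $T_\alpha$ it is strictly larger than that function. Writing $\sigma^{-v_\alpha}\mathbf{x}$ for the coordinatewise rescaling of $\mathbf{x}$, we obtain
\[
\lim_{\sigma\to0}\sigma^{-e_\alpha}P_\sigma\left(\sigma^{-v_\alpha}\mathbf{x}\right)=f_\alpha(\mathbf{x})
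\]
coefficientwise. By Lemma~\ref{L:stability}, there is a compact set $K_\alpha\subset\RR_{>0}^3$ such that for small $\sigma$, the polynomial $P_\sigma$ has $t(m)$ tori among its regular components in $\sigma^{-v_\alpha}K_\alpha$. The vectors $v_\alpha$ are pairwise distinct, so the sets $\sigma^{-v_\alpha}K_\alpha$ are pairwise disjoint for small $\sigma$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:toric}}\label{S:proof_toric}

Let $X\in|dL|$ be non-singular. By the Lefschetz hyperplane theorem, $X(\CC)$ is connected and simply connected. We have $\H^0(V,K_V)=\H^1(V,K_V)=0$, so adjunction gives $p_g(X)=h^0(V,K_V+dL)$. This is the number of interior lattice points of $d\Delta$, which is $\vol(\Delta)d^3+O(d^2)$. The upper bound now follows from Proposition~\ref{P:arnold}.

For the lower bound, let $d\geq25$ and $M=\lfloor\sqrt d\rfloor$. The $M$-tiles that meet the boundary of $d\Delta$ lie within distance $O(M)$ of it, so their total volume is $O(Md^2)$. The number $k$ of tiles contained in $d\Delta$ therefore satisfies
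\[
k\cdot\frac{M^3}{6}\geq\vol(\Delta)\,d^3-O(Md^2).
\]
By Lemma~\ref{L:count} we have $t(M-4)\geq\frac16M^3\,(1-O(1/M))$. Lemma~\ref{L:patchwork} thus gives a real section of $dL$ with at least $\vol(\Delta)d^3-O(d^{5/2})$ tori among its regular components in $\RR_{>0}^3$.

An ample line bundle on a smooth projective toric variety is very ample. By Bertini's theorem, an arbitrarily small real perturbation of this section defines a non-singular surface. The tori persist by Lemma~\ref{L:stability}, and they are connected components of the real locus of that surface.\qed

\end{document}
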